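\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Observation}[Theorem]{Observation}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}

\begin{document}

\title[Counting and optimizing rectangulations]{Rectangulations of a point set\\ are hard to count and to optimize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rectangulation of $n$ points, no two on a horizontal or vertical line, is a floorplan with $n$ segments, one through each point. The number of rectangulations is a Baxter number when the points form a separable permutation. Determining it in general has been an open problem, and so has the complexity of finding a shortest rectangulation.

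We prove that, for every $\varepsilon>0$, it is NP-hard to approximate the number of rectangulations within a factor $\exp(n^{1-\varepsilon})$. This fails for $\varepsilon=0$. The proof rewrites the number as a count of systems of annihilating rays, and controls these systems through a small asymmetry of the permutation $23514$.

We also prove that finding a shortest rectangulation is strongly NP-hard.
\end{abstract}

\keywords{Floorplans, rectangulations, Baxter numbers, approximate counting, NP-hardness.}
\maketitle

\section{Introduction}

A \emph{floorplan} is a dissection of a rectangle into finitely many rectangles, no four of which have a common corner. Its \emph{segments} are the maximal straight pieces of the dissection that lie off the outer boundary. Let $\Pi$ be a set of $n$ points inside the rectangle. All our point sets are \emph{generic}: no two points share an abscissa or an ordinate. A \emph{rectangulation} of $\Pi$ is a floorplan with $n$ segments, each of which has one point of $\Pi$ in its relative interior. We denote by $N(\Pi)$ the number of rectangulations, and by $L(\Pi)$ the least total length of their segments. The number $N(\Pi)$ depends only on the permutation formed by the points.

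These objects come from integrated circuit layout. In 1982, Lingas, Pinter, Rivest and Shamir~\cite{lprs} proved that minimizing the length is NP-hard if points may be aligned, and approximation algorithms followed (see for instance~\cite{gz}). The generic case, known as RGNLP, was studied in~\cite{cls}, and its complexity remained unknown~\cite{abp,flip}.

This question led Ackerman, Barequet and Pinter~\cite{abp} to count rectangulations. They showed that the guillotine ones are counted by a Schr\"oder number, whatever the point set. They also showed that $N(\Pi)$ is the Baxter number $B_{n+1}=\Theta(8^n/n^4)$ if $\Pi$ is separable, and conjectured that every floorplan with $n$ segments can be drawn on every $\Pi$. The conjecture motivated the study of orders on segments by Asinowski, Barequet, Bousquet-M\'elou, Mansour and Pinter~\cite{abbmp}, which is our starting point. It was proved by Felsner~\cite{felsner}. With the upper bound of Ashbach and Pichini~\cite{ap}, this gives
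\begin{equation}\label{eq:known}
B_{n+1}\le N(\Pi)\le (16+5/6)^n .
\end{equation}
Determining $N(\Pi)$ itself is recorded as an open problem in~\cite{flip}.

\medskip
We settle the tractability of both problems.
\begin{itemize}
\item For every $\varepsilon>0$, approximating $N(\Pi)$ within a factor $\exp(n^{1-\varepsilon})$ is NP-hard (Theorem~\ref{th:count}).
\item Computing $L(\Pi)$ is strongly NP-hard (Theorem~\ref{th:length}).
\end{itemize}
Thus, unless $\mathrm P=\mathrm{NP}$, no formula that can be evaluated in polynomial time extends the Baxter formula to all point sets, even very roughly. The exponent is optimal, since by~\eqref{eq:known} the number $B_{n+1}$ is within a factor $\exp(n)$ of $N(\Pi)$ for large $n$.

The closest hardness results in counting that we know concern triangulations of polygons with holes~\cite{eppstein} and linear extensions of two-dimensional posets~\cite{dp}. The difficulty here is that the input cannot forbid anything. There are no holes or prescribed edges, and by Felsner's theorem every floorplan occurs on every point set. All constraints must therefore be statistical.

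In Section~\ref{sec:rays} we express $N(\Pi)$ in terms of rays that annihilate in pairs. The change of basis used there is a holographic transformation in the sense of Valiant~\cite{holo}, and is closely related to the shift that simplifies the algebra $DE=D+E$ of the exclusion process~\cite{dehp}. In Section~\ref{sec:drift} we build large clusters of points that tend to emit prescribed numbers of rays. In Section~\ref{sec:count} these clusters are assembled into a grid of walls and two-state switches, and the count is estimated by exponential tilting and linear programming duality. Using a gadget with two competing phases as a Boolean variable is a familiar idea for spin systems; see for instance~\cite{sly}. Section~\ref{sec:length}, which is independent of the others, deals with the length. Section~\ref{sec:final} contains some questions.

\section{Rectangulations and annihilating rays}\label{sec:rays}

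\subsection{Diagrams}
From each point of $\Pi$, draw four \emph{rays} (left, up, right and down) as far as the boundary. An intersection of rays of two different points is a \emph{crossing}. Crossings cut each ray into \emph{links}, directed away from its point; the first link is \emph{initial} and the last is \emph{final}. A crossing has two incoming and two outgoing links. In a pair of labels, the horizontal one is always written first.

\begin{Observation}\label{obs:labels}
Give the label $1$ to the links covered by segments, and $0$ to the others. This identifies the rectangulations of $\Pi$ with the labelings that obey two rules:
\begin{itemize}
\item at each point, both horizontal initial links are labeled $1$ and both vertical ones $0$, or the reverse;
\item at each crossing, an incoming pair $00$, $10$ or $01$ is repeated on the outgoing links, and an incoming pair $11$ is followed by $10$ or $01$.
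\end{itemize}
\end{Observation}

Indeed, these rules say that each point carries one segment, that segments do not cross, and that each of them ends on the boundary or in the interior of another. The faces then have no reflex angle, and so are rectangles.

We now change the rules. Write $a^+=\max(a,0)$ and $a^-=(-a)^+$.

\begin{Definition}
A \emph{state} of a point is a direction, horizontal or vertical, together with a subset of the two rays in that direction. There are eight states. A \emph{diagram} of $\Pi$ consists of a state for each point and a $0/1$ labeling of the links, such that the initial links labeled $1$ are those of the chosen rays, and each crossing transforms its incoming pair by the rule
\begin{equation}\label{eq:rule}
(h,v)\longmapsto\big((h-v)^+,(v-h)^+\big).
\end{equation}
The \emph{output} $(l,t,r,b)$ of the diagram counts the final links labeled $1$ on the left, top, right and bottom sides. Let $f_\Pi(e)$ be the number of diagrams with output $e$, and $Z_\Pi$ the number of all diagrams.
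\end{Definition}

In a diagram, two rays that meet both stop. The states need not determine the labels, because links may form directed cycles.

\begin{Proposition}\label{prop:basis}
We have $N(\Pi)=f_\Pi(0,0,0,0)$.
\end{Proposition}

\begin{proof}
Attach to each link a vector space with basis $v_0,v_1$; we omit tensor signs. To a point, attach the tensor $v_1v_1v_0v_0+v_0v_0v_1v_1$ on its initial links, the horizontal ones coming first. To a crossing, attach the linear map that fixes $v_0v_0$, $v_1v_0$, $v_0v_1$ and sends $v_1v_1$ to $v_1v_0+v_0v_1$. To the end of a ray, attach the linear form that equals $1$ on $v_0$ and on $v_1$. By Observation~\ref{obs:labels}, contracting these tensors along all links gives $N(\Pi)$.

The contraction does not depend on the basis. Use the basis $v_0$, $v'=v_1-v_0$ on every link. The tensor of a point becomes the sum of its eight states. The map of a crossing fixes $v_0v_0$, $v'v_0$, $v_0v'$ and sends $v'v'$ to $v_0v_0$, which is rule~\eqref{eq:rule}. The linear form equals $1$ on $v_0$ and $0$ on $v'$. Hence the contraction counts diagrams with zero output.
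\end{proof}

\subsection{Inflations and flows}
Let $\Sigma$ be a point set, called the \emph{skeleton}. Replacing each $s\in\Sigma$ by a tiny copy of a point set $\Pi_s$ gives an \emph{inflation} of $\Sigma$.

\begin{Definition}
A \emph{flow} on $\Sigma$ is a labeling of its links by nonnegative integers that obeys~\eqref{eq:rule} at each crossing. The \emph{emission} of a ray is the label of its initial link, and $e_s$ denotes the four emissions $(l,t,r,b)$ at $s$. The \emph{output} lists the sums of the final labels on the four sides. The flow is \emph{closed} if its output is zero. At a crossing $\chi$ with incoming pair $(h,v)$, put $w_\chi=\min(h,v)$; the two rays \emph{meet} if $w_\chi>0$.
\end{Definition}

In a closed flow, the emission of a ray is the sum of $w_\chi$ over its crossings.

\begin{Lemma}\label{lem:inflate}
If $\Pi$ is the inflation of $\Sigma$ by the sets $\Pi_s$, then $f_\Pi(e)$ is the sum of $\prod_s f_{\Pi_s}(e_s)$ over all flows on $\Sigma$ with output $e$.
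\end{Lemma}

\begin{proof}
Each ray of $\Sigma$ corresponds to a bundle of parallel rays of $\Pi$. Suppose that a bundle with $h$ occupied lines crosses a bundle with $v$ occupied lines. The first occupied lines of the two bundles, each as seen from the other bundle, annihilate. So do the second ones, and so on. Thus all labels in this zone are determined by the incoming ones, and each bundle loses its first $\min(h,v)$ occupied lines. Counting occupied lines therefore turns a diagram into a flow.

Conversely, take a flow and, for each $s$, a diagram of $\Pi_s$ with output $e_s$. The numbers $w_\chi$ determine which lines of a bundle remain occupied after each successive crossing. Hence these data extend to exactly one diagram of $\Pi$.
\end{proof}

For an output $(l,t,r,b)$, we put
\[
\xi=t-l,\qquad \eta=b-r.
\]
The \emph{drift} of a point set is the mean of $(\xi,\eta)$ over its diagrams. The \emph{direct sum} $\Pi_1\oplus\dots\oplus\Pi_J$ is the inflation of an increasing skeleton by $\Pi_1,\dots,\Pi_J$, in this order.

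\begin{Lemma}\label{lem:sum}
A diagram of $\Pi_1\oplus\dots\oplus\Pi_J$ amounts to an arbitrary choice of a diagram of each $\Pi_i$. If these have outputs $(l_i,t_i,r_i,b_i)$, then $\xi=\sum\xi_i$, $\eta=\sum\eta_i$, and
\begin{equation}\label{eq:sum}
l=\max_j\Big(l_j-\sum_{i<j}\xi_i\Big),\qquad b=\max_j\Big(b_j+\sum_{i<j}\eta_i\Big).
\end{equation}
\end{Lemma}

\begin{proof}
The links of an increasing skeleton form no directed cycle, so the emissions determine the flow. Above the diagonal, up rays cancel the left rays of later summands in the way that opening brackets cancel closing ones. The first formula in~\eqref{eq:sum} counts unmatched closing brackets. Below the diagonal, right rays cancel later down rays in the same way.
\end{proof}

\section{Point sets with a prescribed drift}\label{sec:drift}

A single point has drift zero. Our construction rests on the following small bias in favor of vertical rays.

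\begin{Lemma}\label{lem:bias}
The sum of $\xi+\eta$ over all diagrams of the permutation $23514$ is $48$.
\end{Lemma}

\begin{proof}
Take the skeleton with points $(1,2)$, $(3,1)$, $(4,3)$, $(2,4)$, and inflate the first point by the permutation $12$. The right ray of the first point, the up ray of the second, the left ray of the third and the down ray of the fourth enclose the square $[2,3]^2$. Let $a_1,\dots,a_4$ be their emissions, and $y_1,\dots,y_4$ their labels along this square. Rule~\eqref{eq:rule} reads
\[
y_i=(a_i-y_{i-1})^+\qquad(i \bmod 4).
\]
Every other crossing lies on one of the four extreme lines, hence on no directed cycle. So the $y_i$ and the emissions determine the flow. Since $a_2,a_3,a_4\le1$, the solutions correspond to the fixed points of a nondecreasing map from $\{0,1\}$ to itself. There are two if $a_1=a_2=a_3=a_4=1$, and one otherwise.

The quantity $\xi+\eta=t+b-l-r$, which we call the charge, is conserved at crossings. It sums to zero over the diagrams of each of the four blocks, by reflection in the diagonal. Hence only the second solutions contribute.

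A point has two states that use a given ray. Their charges total $3$ if the ray is vertical, and $-3$ if it is horizontal. The block $12$ has $r=1$ in two cases.
\begin{itemize}
\item The second point uses its right ray and the first does not. This gives $2\cdot6=12$ diagrams, of total charge $6\cdot(-3)+2\cdot3=-12$.
\item The first point uses its right ray, and the second uses neither its right nor its down ray. This gives $2\cdot4=8$ diagrams, of total charge $-12$.
\end{itemize}
The required sum is thus $8\cdot(-24)+20\cdot4\cdot(3-3+3)=48$.
\end{proof}

\begin{Lemma}\label{lem:span}
There exist an integer $C\ge1$ and a finite family $\mathcal G$ of point sets such that, for each $\mu\in\Z^2$, the vector $C\mu$ is the sum of the drifts of $O(\|\mu\|)$ members of $\mathcal G$, repetitions being allowed.
\end{Lemma}

\begin{proof}
Drifts are rational, and reflection in the antidiagonal negates them. It therefore suffices to find two linearly independent drifts.

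A half-turn exchanges $\xi$ and $\eta$. So the direct sum $V$ of $23514$ and its image under a half-turn has drift $(a,a)$ with $a>0$. Let $V_k$ be the direct sum of $k$ copies of $V$. By Lemma~\ref{lem:sum} and Doob's maximal inequality, the output of a uniform diagram of $V_k$ is within $O(\sqrt k)$ of $(0,ka,0,ka)$ in mean absolute value. For its reflection $H_k$ in the antidiagonal, the corresponding vector is $(ka,0,ka,0)$.

Place $H_k$ to the SE of $V_k$. This two-point skeleton has no directed cycle, so the diagrams of the two blocks are independent and uniform. The down rays of $V_k$ cancel the left rays of $H_k$, up to $O(\sqrt k)$ in mean. The resulting drift is $(ka,-ka)+O(\sqrt k)$, which is not parallel to $(a,a)$ for a suitable fixed $k$.
\end{proof}

For $z=(p,q)\in\mathbb R^2$, and for parameters $\kappa>0$ and $\mu\in\Z^2$, define
\[
Q(z)=\frac{p^2+pq+q^2}{4},\qquad \Lambda(z)=\kappa Q(z)+\mu\cdot z .
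\]
If $\nabla\Lambda(z)=(\xi,\eta)$, put $\hat e(z)=(\xi^-,\xi^+,\eta^-,\eta^+)$. The next proposition provides a cluster of points for which $\Lambda$ acts as the cumulant generating function of $(\xi,\eta)$.

\begin{Proposition}\label{prop:source}
There is an absolute constant $C'$ with the following property. Let $A,u,T$ be positive integers with $u\ge C'A^2$, $T\ge u^7$ and $Cu^2\mid T$, and put $\omega=C'A^4/u$. Let $\kappa\le A$ be a positive integer, and let $\mu\in\Z^2\cap[-A,A]^2$. In time polynomial in $T$, one can construct a set $S$ of $O(AuT)$ points and compute $Z_S$, in such a way that the function
\[
\phi(e)=\frac uT\log\frac{f_S(Te)}{Z_S}\in[-\infty,0]
\]
has the following properties.
\begin{enumerate}
\item[(a)] Each $e=(l,t,r,b)$ can be given a \emph{type}, $0$ or $1$, such that for all $p_l,p_t,p_r,p_b\in[-A,A]$,
\[
\phi(e)\le p_ll-p_tt+p_rr-p_bb+\max\{\Lambda(p_l,p_b),\Lambda(p_t,p_r),\Lambda(z)\}+\omega,
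\]
where $z=(p_l,p_r)$ for type $0$, and $z=(p_t,p_b)$ for type $1$.
\item[(b)] If $z\in[-A,A]^2$ and $\nabla\Lambda(z)\in\Z^2$, then $\phi(\hat e(z))\ge-\kappa Q(z)-\omega$.
\end{enumerate}
\end{Proposition}

We call $S$ the \emph{source} with parameters $(\kappa,\mu)$. It is a long direct sum of single points and members of $\mathcal G$. The proof is given in Appendix~\ref{app:source}.

\section{The complexity of counting rectangulations}\label{sec:count}

\begin{Theorem}\label{th:count}
For every fixed $\varepsilon>0$, it is NP-hard to approximate $N(\Pi)$ within a factor $\exp(n^{1-\varepsilon})$, where $\Pi$ is a generic set of $n$ points given by its permutation.
\end{Theorem}

\subsection{Equations on the hexagonal lattice}
The elements of $\{1,\dots,m\}^2$ will be called \emph{cells}. For a cell $c$, write $c_\to=c+(1,0)$ and $c_\uparrow=c+(0,1)$.

\begin{Definition}
A \emph{lattice system} of order $m$ is a pair of sets $X\subseteq\{2,\dots,m\}^2$ and $Y\subseteq\{1,\dots,m\}^2$. An \emph{assignment} is a vector $x\in\{0,1\}^X$, extended by zero outside $X$. It \emph{satisfies} the system if $x_c+x_{c_\to}+x_{c_\uparrow}=1$ for all $c\in Y$.
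\end{Definition}

\begin{Lemma}\label{lem:lattice}
Satisfiability of lattice systems is NP-hard, with $m$ written in unary.
\end{Lemma}

\begin{proof}
Moore and Robson~\cite{mr} proved that the following problem is NP-complete. We are given equations $x+x'+x''=1$ in $0/1$ variables, whose bipartite incidence graph is planar and cubic, and we ask for a solution.

Place a variable site and an equation site at each $c\in\Z^2$, and join the equation site $c$ to the variable sites $c$, $c_\to$, $c_\uparrow$. This is the hexagonal lattice. Take an orthogonal drawing of the incidence graph in a grid of polynomial size~\cite{vlsi}, magnify it by a large constant, and lay it on the lattice. Replace each vertex by a nearby site of its own kind, and each edge by a lattice path that follows it. As the magnification is large, this can be done so that the result is an induced subgraph, and each path contains a straight zigzag far from everything else.

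All the paths have odd length. Replacing two consecutive edges of a zigzag by the other four edges of their hexagon keeps the subgraph induced and adds $2$ to the length. So we may assume that all lengths are $1$ modulo $4$. Let $X$ and $Y$ be the variable and equation sites of the subgraph, suitably translated. Each path then carries an even number of equations $x+x'=1$, and hence transmits the value of its variable unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{th:count}}
Let $(X,Y)$ be a lattice system of order $m$. We may assume that $\varepsilon<1$ and that $m$ is larger than any given absolute constant. Put
\[
\gamma=\frac1{10m},\quad \delta=\frac1{100m},\quad \kappa_0=40000\,m^5,\quad M=m^{12},\quad A=m^{13},\quad u=m^{60}.
\]
Let $T$ be the least multiple of $Cu^2$ that is at least $u^7$ and at least $m^{\lceil140/\varepsilon\rceil}$. In Proposition~\ref{prop:source} we then have $\omega=O(m^{-8})$.

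We construct a skeleton (Paragraph~A) and inflate it by sources (Paragraph~B). A satisfying assignment yields many rectangulations (Paragraph~C). If none exists, there are far fewer (Paragraphs~D to~F).

\step{A. The skeleton}
The skeleton $\Sigma$ contains the \emph{posts}
\[
W_{i,j}=(i+\gamma j,\ j+\gamma i),\qquad 0\le i,j\le m.
\]
Observe that
\begin{equation}\label{eq:nw}
W_{i,j}\text{ is to the NW of }W_{i',j'}\iff i<i'\text{ and }j>j'.
\end{equation}
Let $c=(i,j)$ be a cell. Its \emph{roof} is the right ray of $W_{i-1,j}$, and its \emph{flank} is the up ray of $W_{i,j-1}$. These two rays are its \emph{walls}, and they cross near $(i,j)$. If $c\in X$, we add to $\Sigma$ a \emph{switch} at $W_{i-1,j-1}+(\frac13,\frac13)$. If $c\notin Y$, we add a \emph{reservoir} at $W_{i-1,j-1}+(\frac23,\frac23)$. The set $\Sigma$ is generic, and $|\Sigma|\le4m^2$.

The \emph{team} of $c$ consists of the following rays, whenever they exist:
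\begin{itemize}
\item the two walls of $c$;
\item the up and right rays of the switch and of the reservoir of $c$;
\item the left ray of the switch of $c_\to$, and the down ray of the switch of $c_\uparrow$.
\end{itemize}
Each ray of the last two kinds crosses the wall of $c$ perpendicular to it, and does so before that wall reaches the other wall of $c$.

Rays that belong to no team are \emph{idle}. They are the left and down rays of posts and reservoirs, the up rays of the posts $W_{0,j}$ and $W_{i,m}$, and the right rays of the posts $W_{i,0}$ and $W_{m,j}$.

\step{B. The sources}
Give each ray in the team of $c=(i,j)$ the \emph{price} $p_c=i-j$. Idle left and up rays get the price $-m$, and idle right and down rays get the price $m$. Thus each $s\in\Sigma$ has four prices $p_l,p_t,p_r,p_b$.

For an assignment $x$, define $z_s$ as follows. For a post or a reservoir, $z_s=(p_t,p_r)$. For the switch of $c$, we take $z_s=(p_l,p_r)$ if $x_c=0$, and $z_s=(p_t,p_b)$ if $x_c=1$. We now choose parameters $(\kappa_s,\mu_s)$, and hence a function $\Lambda_s$, for each $s$; they do not depend on $x$. The entries of $\hat e(z_s)$ are called the \emph{loads} of the four rays of $s$. For a cell $c=(i,j)$ we write $d=i+j$.

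\smallskip
\emph{The switch of $c$.} Take $\kappa=12d$, and $\mu$ such that $\nabla\Lambda(p_c,p_c)=(2,-2)$. Then
\[
\Lambda(p_c+\alpha,p_c+\beta)-\Lambda(p_c,p_c)=3d(\alpha^2+\alpha\beta+\beta^2)+2\alpha-2\beta .
\]
Here $p_l=p_c-1$, $p_t=p_r=p_c$ and $p_b=p_c+1$. The above difference takes the following values:
\begin{equation}\label{eq:switch}
\begin{array}{c|c|c|c}
(p_l,p_r)&(p_t,p_b)&(p_l,p_b)&(p_t,p_r)\\ \hline
3d-2&3d-2&3d-4&0
\end{array}
\end{equation}
The loads $(l,t,r,b)$ are $(6d-2,\,0,\,3d+2,\,0)$ if $x_c=0$, and $(0,\,3d+2,\,0,\,6d-2)$ if $x_c=1$.

\smallskip
\emph{The reservoir of $c$.} Take $\kappa=\kappa_0$, and $\mu$ such that $\nabla\Lambda(p_c,p_c)=(2\kappa_0m,-2\kappa_0m)$. Its up and right rays both have load $2\kappa_0m$.

\smallskip
\emph{A post.} Take $\kappa=4$, and $\mu$ such that $\nabla\Lambda(p_t,p_r)=(t^*,-r^*)$. The loads $t^*$ and $r^*$ of its up and right rays are prescribed as follows. An idle ray has load $0$, a flank has load $M$, and the roof of $c$ has load
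\[
M+(6d+4)-(3d+2)\mathbf 1_{c\in X}-(6d+4)\mathbf 1_{c_\to\in X}.
\]

Every $\kappa_s$ is a multiple of $4$, so that $\mu_s\in\Z^2$. All parameters are at most $A$ in absolute value. Let $\Pi$ be the inflation of $\Sigma$ by the corresponding sources. It has $n\le m^{76}T$ points, and is constructed in polynomial time.

From now on, labels of flows are measured in units of $T$. The \emph{score} of a flow is $\Phi=\sum_s\phi_s(e_s)$. Let $Z$ be the product of the numbers $Z_S$ over all the sources used. By Proposition~\ref{prop:basis} and Lemma~\ref{lem:inflate},
\begin{equation}\label{eq:N}
N(\Pi)=Z\sum_{\text{closed flows}}\exp(T\Phi/u).
\end{equation}

Let $\Delta_c(x)$ be the total load of the vertical rays in the team of $c$, minus that of the horizontal rays. The switches of $c$, $c_\to$ and $c_\uparrow$, when present, contribute respectively
\[
(6d+4)x_c-(3d+2),\qquad (6d+4)(x_{c_\to}-1),\qquad (6d+4)x_{c_\uparrow}.
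\]
The reservoir contributes zero. By the choice of the load of the roof,
\begin{equation}\label{eq:delta}
\Delta_c(x)=(6d+4)(x_c+x_{c_\to}+x_{c_\uparrow}-1).
\end{equation}

Finally, put $F=\sum_s\Lambda_s(z_s)$. By~\eqref{eq:switch}, this number does not depend on $x$. We shall use the identity
\begin{equation}\label{eq:legendre}
-\kappa Q(z')=\Lambda(z)-z\cdot\nabla\Lambda(z')-\kappa Q(z'-z).
\end{equation}
Taking $z=z'=z_s$ and summing over $s$ gives
\begin{equation}\label{eq:F}
F=\sum_cp_c\Delta_c(x)-\sum_s\kappa_sQ(z_s)=O(m^9).
\end{equation}
In particular, the terms involving $M$ cancel.

\step{C. A satisfying assignment gives a closed flow of score at least $F-2\delta$}
Let $x$ satisfy the system, so that $\Delta_c=0$ for $c\in Y$. For the reservoir $s$ of a cell $c\notin Y$, put
\[
z'_s=z_s-\frac{2\Delta_c}{3\kappa_0}(1,1).
\]
This lowers its up load by the integer $\Delta_c/2$, and raises its right load by the same amount. For all other $s$, put $z'_s=z_s$. With the loads $\hat e(z'_s)$, every team is balanced.

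Let each ray emit its load. The rays other than walls emit $O(m^8)$ in total, which is less than $M/2$. So each of them can be entirely absorbed by the perpendicular wall of its team. The two walls of a cell then reach their crossing with equal labels, and annihilate.

This is a closed flow, provided that no other crossing has two positive incoming labels. By~\eqref{eq:nw}, the roof of $(i,j)$ crosses the flank of $(i',j')$ only if $i\le i'$ and $j\ge j'$. If both are still occupied there, then also $i'\le i$ and $j\le j'$, so the cells coincide. The other occupied links run inside a single cell, from a switch or a reservoir to the nearest wall. Within a cell, the rays of the switch miss the up and right rays of the reservoir. So the proviso holds.

Since teams are balanced and idle rays carry nothing, we have $\sum_sz_s\cdot\nabla\Lambda_s(z'_s)=0$. By Proposition~\ref{prop:source}(b) and~\eqref{eq:legendre},
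\[
\Phi\ge F-\sum_{c\notin Y}\frac{\Delta_c^2}{3\kappa_0}-|\Sigma|\,\omega\ge F-2\delta,
\]
where we used $|\Delta_c|\le32m$.

\step{D. Irregular flows have score at most $F-1$}
Call a flow \emph{regular} if each wall emits at least $M/2$, and all the other rays together emit less than $M/2$. Since each $\phi_s$ is nonpositive, and in view of~\eqref{eq:F}, it suffices to find in an irregular flow one $s$ with $\phi_s(e_s)\le-m^{10}/40$. Note that a post has $\mu=(t^*,-r^*)+O(m)$.

Suppose that a flank emits $t<M/2$. Apply Proposition~\ref{prop:source}(a) to its post, with $p_l=p_t=-1$ and $p_r=p_b=0$. This gives
\[
\phi\le t+\Lambda(-1,0)+\omega\le-M/2+O(m).
\]
For a roof, take $p_l=p_t=0$ and $p_r=p_b=1$ instead.

Otherwise, some ray that is not a wall emits at least $M/(32m^2)$. Apply~(a) to its point, with the value $-1$ for this ray if it is horizontal and $+1$ if it is vertical, and with $0$ for the three other rays. For a switch or a reservoir, the maximum in~(a) is $O(m^6)$. For a post, it is the larger of $0$ and
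\[
\Lambda(-1,0),\quad \Lambda(1,0),\quad \Lambda(0,-1),\quad\text{or}\quad \Lambda(0,1),
\]
according as the ray goes left, up, right or down. This is at most $O(m)$, because $t^*,r^*\ge0$ and because the ray is idle. Hence $\phi\le-m^{10}/32+O(m^6)$.

\step{E. Prices increase from horizontal to vertical rays}
We claim that, in a regular flow, \emph{if a horizontal ray meets a vertical ray, then the price of the first is at most the price of the second. If they belong to two different teams, the prices differ by at least $1$.}

By~\eqref{eq:nw}, the flank of $c=(i,j)$ crosses no wall below height $j$. By regularity, it therefore absorbs every ray that reaches it below this height. In particular, the left ray of the switch of $c_\to$ does not get past the flank of $c$. Symmetrically, the down ray of the switch of $c_\uparrow$ does not get past the roof of $c$.

It follows that the occupied part of any horizontal ray in the team of $(i,j)$ lies weakly to the SE of $W_{i-1,j}$. Likewise, the occupied part of any vertical ray in the team of $(i',j')$ lies weakly to the NW of $W_{i',j'-1}$. If two such rays meet, then $W_{i-1,j}$ is to the NW of $W_{i',j'-1}$. By~\eqref{eq:nw}, we get $i\le i'$ and $j\ge j'$. So $i-j\le i'-j'$, with equality only if the teams coincide.

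It remains to consider idle rays. Idle left rays have the lowest price and idle down rays the highest, so they satisfy the claim. An idle right ray starts at some $W_{i,0}$ or $W_{m,j}$. No point of $\Sigma$ lies to the SE of such a post, so no up ray crosses it. The down rays of switches have abscissa less than $m$ and stop at height at least $1$, so they do not meet it either. It thus meets only idle down rays, which have the same price. Idle up rays are treated symmetrically.

\step{F. If the system is unsatisfiable, every closed flow has score at most $F-14.5\,\delta$}
By Paragraph~D, we may assume that the flow is regular. Let $x_c$ be the type of the emission of the switch of $c$, in the sense of Proposition~\ref{prop:source}(a). This assignment violates the equation of some $c\in Y$. By~\eqref{eq:delta}, we have $|\Delta_c(x)|\ge16$.

Add to the price of the team of this cell the number $\theta=\pm\delta$ whose sign is opposite to that of $\Delta_c(x)$. All prices stay in $[-m,m]$, and the inequality between prices of Paragraph~E remains true. Let $\tilde z_s$ be defined as $z_s$ was, but with the new prices. We apply Proposition~\ref{prop:source}(a) to every $s$ with the new prices, and examine its terms.

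\smallskip
\emph{The maximum equals $\Lambda_s(\tilde z_s)$.} For a switch of a cell with coordinate sum $d\le 2m$, the partial derivatives of $\Lambda$ in the relevant range are at most $9d(1+\delta)+2\le20m$ in absolute value. So each of the four values of $\Lambda$ compared in~\eqref{eq:switch} moves by at most $40m\delta<1$. The first two remain larger than the last two, and the type selects $\tilde z_s$.

For a post or a reservoir, each partial derivative of $\Lambda$ varies by at most $\frac32\kappa m$ on $[-m,m]^2$, and each nonzero load exceeds this amount. Hence $\Lambda$ increases in its first argument unless the up ray is idle, in which case $p_l=p_t$. It decreases in its second argument unless the right ray is idle, in which case $p_r=p_b$. Since $p_l\le p_t$ and $p_r\le p_b$, the maximum is $\Lambda(p_t,p_r)$.

\smallskip
\emph{The linear terms have a nonpositive sum.} The flow is closed, so each emission is a sum of numbers $w_\chi$. Therefore
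\[
\sum_s(p_ll-p_tt+p_rr-p_bb)=\sum_\chi w_\chi\,(\text{horizontal price}-\text{vertical price})\le0 .
\]

\emph{The maxima sum to at most $F-15\delta$.} As $c\in Y$ has no reservoir, the change of price affects only two posts and at most three switches, and one coordinate of $z_s$ for each. The functions $\Lambda_s$ are quadratic, so
\[
\sum_s\Lambda_s(\tilde z_s)=F+\theta\Delta_c(x)+K\theta^2,\qquad\text{with}\quad K\le2+3\cdot6m\le20m .
\]
This is at most $F-16\delta+\delta/5$.

\smallskip
Altogether, $\Phi\le F-15\delta+|\Sigma|\,\omega\le F-14.5\,\delta$.

\step{G. Conclusion}
The skeleton has at most $64m^4$ links. Hence at most $(n+1)^{64m^4}\le\exp(\delta T/(2u))$ flows contribute to~\eqref{eq:N}. By Paragraphs~C and~F,
\[
\log\frac{N(\Pi)}Z\ \ge\ \frac Tu(F-2\delta)\qquad\text{or}\qquad\log\frac{N(\Pi)}Z\ \le\ \frac Tu(F-14\delta),
\]
according as the system is satisfiable or not. The numbers $Z$ and $F$ can be computed in polynomial time. Moreover,
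\[
n^{1-\varepsilon}\le m^{76}T^{1-\varepsilon}\le Tm^{-64}<\delta T/u .
\]
An approximation of $N(\Pi)$ within a factor $\exp(n^{1-\varepsilon})$ therefore distinguishes the two cases. By Lemma~\ref{lem:lattice}, the theorem follows. \qed

\section{The case of minimum length}\label{sec:length}

We use two known facts.
\begin{itemize}
\item Let $\Omega$ be a rectilinear polygon with polygonal holes and integer vertices. Let $\opt(\Omega)$ be the least total length of cuts that partition $\Omega$ into rectangles. This minimum is attained by cuts along the integer grid, and computing it is NP-hard even when the coordinates are polynomially bounded~\cite{lprs}.
\item Call a partition of the bounding rectangle into rectangles \emph{admissible} if no point of $\Pi$ is interior to one of them. For generic $\Pi$, the least total length of cuts of an admissible partition is attained by a rectangulation, and so equals $L(\Pi)$~\cite{cls}.
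\end{itemize}

In a generic set, a segment covers only one point, so a line cannot be forced by aligning points. We show that a dense, nearly aligned row of points forces \emph{two} lines.

\begin{Theorem}\label{th:length}
Computing $L(\Pi)$ for a generic set $\Pi$ of $n$ points is NP-hard, even if all coordinates are integers bounded by a polynomial in $n$.
\end{Theorem}

\begin{proof}
Let $\Omega\subseteq[0,w]^2$ be as above. Call a unit square of this box \emph{empty} if it is not contained in $\Omega$. Let $\mathcal E$ be the set of unit edges, off the boundary of the box, that border an empty square; we may assume that there are some. Assign each $e\in\mathcal E$ to an empty square that it borders. Put
\[
\theta=\frac1{100w^2},\qquad K=\frac{250w^2}{\theta^2},\qquad n=|\mathcal E|(K-1),\qquad \rho=\frac1{10n}.
\]
Divide each $e\in\mathcal E$ into $K$ equal parts, and number the $n$ division points from $1$ to $n$. Move the $k$th one by $k\rho/(n+1)$ along its edge, and by the same distance perpendicularly into the assigned square. The resulting set $\Pi$ is generic, and its coordinates have a common denominator polynomial in $n$.

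Let $L^*=2|\mathcal E|+\opt(\Omega)$, an integer that is at most $4w^2$. It suffices to prove that $|L(\Pi)-L^*|\le1/8$.

\smallskip
\emph{Upper bound.} Draw an optimal partition of $\Omega$ and all edges of $\mathcal E$. For each $e\in\mathcal E$, draw a parallel at distance $\rho$ inside the assigned square. The horizontal parallels cross their square, and the vertical ones stop when they hit a horizontal line already drawn. Each point of $\Pi$ now lies in a rectangle of thickness $\rho$, and we cut across that rectangle through the point. This partition is admissible and has length at most $L^*+n\rho=L^*+1/10$.

\smallskip
\emph{Lower bound.} Consider an admissible partition of length $L\le4w^2$. Choose $\alpha,\beta$ independently and uniformly in $(\theta,1-\theta)$, and mark the point $(i+\alpha,j+\beta)$ in each unit square. For an inner unit edge $e$, let $k_e$ be the number of cuts crossed by the segment that joins the marks on its two sides. The expectation of $\sum_ek_e$ is at most $L/(1-2\theta)$.

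We claim that, with probability at least $1-\theta$, we have $k_e\ge2$ for all $e\in\mathcal E$. Call a rectangle of the partition \emph{tall} if its height is at least $\theta/2$. The heights add up to at most $L+w\le5w^2$, so there are at most $10w^2/\theta$ tall rectangles.

Suppose that $e=[i,i+1]\times\{j\}\in\mathcal E$ has $k_e\le1$. Then $\{i+\alpha\}\times[j-\theta,j+\theta]$ meets at most two rectangles, and those that meet its middle half are tall. Let $I$ be the intersection of the open horizontal projections of these tall rectangles. A point of $\Pi$ that comes from $e$ and has its abscissa in $I$ must lie on a horizontal side common to two of them. By genericity, there is at most one such point. Hence $i+\alpha$ is within $3/K$ of an end of $I$, that is, of a vertical side of a tall rectangle. The same argument applies to vertical edges. So the probability that some $e\in\mathcal E$ has $k_e\le1$ is at most
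\[
2\cdot\frac{20w^2}{\theta}\cdot\frac{6}{K(1-2\theta)}\le\theta,
\]
as claimed.

Now group the unit squares according to the rectangle that contains their mark. The groups are rectangles, and an edge $e$ separates two groups exactly when $k_e\ge1$. If $k_e\ge2$ throughout $\mathcal E$, then the groups inside $\Omega$ partition $\Omega$. So at least $\opt(\Omega)$ edges outside $\mathcal E$ have $k_e\ge1$, and $\sum_ek_e\ge L^*$. Therefore
\[
L\ge(1-2\theta)(1-\theta)L^*\ge L^*-1/8 .\qedhere
\]
\end{proof}

\section{Final remarks}\label{sec:final}

Theorem~\ref{th:count} implies that computing $N(\Pi)$ exactly is NP-hard, and that there is no fully polynomial randomized approximation scheme for it unless $\mathrm{NP}=\mathrm{RP}$. We have not shown that the exact problem is \#P-complete. Our estimates are accurate only on the exponential scale, and do not reveal the number of satisfying assignments.

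The point sets of Section~\ref{sec:count} are inflations of a large and complicated skeleton. It would be interesting to know for which permutation classes, beyond the separable one, $N(\Pi)$ can be computed in polynomial time.

The following table compares the two problems with their guillotine versions.

\medskip
\begin{center}
\begin{tabular}{|l||l|l|}
\hline
 & All rectangulations & Guillotine rectangulations\\ \hline\hline
Number & NP-hard to approximate & A Schr\"oder number,\\
 & within $\exp(n^{1-\varepsilon})$ & for every $\Pi$ \cite{abp}\\ \hline
Least length & Strongly NP-hard & Polynomial time (see \cite{gz})\\ \hline
\end{tabular}
\end{center}

\appendix
\section{Proof of Proposition~\ref{prop:source}}\label{app:source}

All implied constants are absolute. A \emph{round} is the direct sum of $O(A)$ members of $\mathcal G$ whose drifts add up to $C\mu$, given by Lemma~\ref{lem:span}, and of $C\kappa u$ single points. The source $S$ is the direct sum of $T/u^2$ single points, then $T/C$ rounds, then $T/u^2$ single points again. The two outer groups of points form the \emph{padding}.

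Thus $S$ is a direct sum of $J=O(AuT)$ \emph{pieces} of bounded size. By Lemma~\ref{lem:sum}, $Z_S$ is the product of their numbers of diagrams. In a uniform diagram of $S$, the pieces are independent and uniform, and $f_S(Te)/Z_S$ is the probability that the output is $Te$.

For a single point, $\xi$ and $\eta$ have mean $0$, variance $1/2$ and covariance $1/4$. So, for $z\in[-A,A]^2$, the logarithm of the mean of $\exp(z\cdot(\xi,\eta)/u)$ equals $Q(z)/u^2+O(A^3/u^3)$. For a member of $\mathcal G$ with drift $g$, it equals $z\cdot g/u+O(A^2/u^2)$. For a whole round, it therefore equals
\begin{equation}\label{eq:round}
\frac Cu\big(\Lambda(z)+O(A^4/u)\big).
\end{equation}

\step{Proof of (a)}
Let $\sigma$ and $\tau$ be the first indices at which the two maxima in~\eqref{eq:sum} are attained. If the output is $Te$, then, up to bounded errors,
\[
Tl=-\sum_{i<\sigma}\xi_i,\qquad Tt=\sum_{i\ge\sigma}\xi_i,\qquad Tb=\sum_{i<\tau}\eta_i,\qquad Tr=-\sum_{i\ge\tau}\eta_i .
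\]
Give $e$ the type $0$ if at least half of the diagrams with output $Te$ have $\tau\le\sigma$, and the type $1$ otherwise.

Fix a pair $(\sigma,\tau)$ of the kind selected by the type. Define $z_i\in\mathbb R^2$ as follows. Its first coordinate is $p_l$ for $i<\sigma$, and $p_t$ otherwise. Its second coordinate is $p_b$ for $i<\tau$, and $p_r$ otherwise. Then $z_i$ takes only the three values that occur in the maximum in~(a). Every diagram with output $Te$ and with these indices satisfies
\[
\sum_iz_i\cdot(\xi_i,\eta_i)=-T(p_ll-p_tt+p_rr-p_bb)+O(A).
\]
We bound the probability of this equality by Markov's inequality, applied to $\exp(\sum_iz_i\cdot(\xi_i,\eta_i)/u)$. The mean of this variable is a product over the pieces. The vector $z_i$ is constant on all rounds but at most two, and~\eqref{eq:round} applies to these rounds. The two exceptional rounds contribute $O(A^2)$ to the logarithm of the mean, and the padding contributes $O(TA^2/u^4)$.

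Summing over at most $J^2$ pairs $(\sigma,\tau)$, and doubling, proves~(a) with an error
\[
O(A^4/u)+O\big(u(A^2+\log J)/T\big)=O(A^4/u).
\]

\step{Proof of (b)}
Write $(\xi^*,\eta^*)=\nabla\Lambda(z)$. We change the law of the single points inside the rounds: a state now has probability $(1+z\cdot(\xi,\eta)/u)/8$. The other pieces keep their uniform law. Such a point has mean $\nabla Q(z)/u$, so a round has mean exactly $C(\xi^*,\eta^*)$.

Put $D=\lfloor T/(6u^2)\rfloor$. If $C'$ is large, then $D$ exceeds any prescribed multiple of $\sqrt J+A^2$. By Kolmogorov's inequality, with probability at least $3/4$ under the new law, the following holds:
\begin{quote}
$(*)$ All partial sums of the vectors $(\xi_i,\eta_i)$ over the rounds are within distance $D$ of the segment from $0$ to $T(\xi^*,\eta^*)$, and the full sum is within distance $D$ of $T(\xi^*,\eta^*)$.
\end{quote}
The logarithm of the likelihood ratio of the new law to the old one is a sum of $\kappa uT$ independent terms. Under the new law, each has mean $Q(z)/u^2+O(A^3/u^3)$ and size $O(A/u)$. By Chebyshev's inequality, with probability at least $3/4$ this sum is at most $\frac Tu(\kappa Q(z)+O(A^4/u))$. Consequently, under the uniform law, $(*)$ has probability at least
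\[
\tfrac12\exp\Big(-\frac Tu\big(\kappa Q(z)+O(A^4/u)\big)\Big).
\]

For each outcome satisfying $(*)$, we choose the states in the padding. In the first group, $2D$ points use only their up ray, and $2D$ points use only their right ray. In the last group, between $D$ and $3D$ points use only their left ray, and between $D$ and $3D$ use only their down ray. These two numbers are chosen so that the total $(\xi,\eta)$ is exactly $T(\xi^*,\eta^*)$. The remaining points use no ray.

By $(*)$ and the margin provided by the first group, each maximum in~\eqref{eq:sum} is attained in the padding, and equals $T(\xi^*)^-$ or $T(\eta^*)^+$ respectively. So the output is $T\hat e(z)$. Prescribing the padding costs a factor $8^{-2T/u^2}$, which changes $\phi$ by $O(1/u)$. This proves~(b). \qed

\end{document}
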